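\documentclass[onecolumn,secnumarabic,amssymb,nobibnotes,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vt}{\boldsymbol{\theta}}
\newcommand{\vh}{\hat{\boldsymbol{\theta}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle#1|#2\rangle}

\begin{document}

\title{Ground State Energy Estimation on Noisy Quantum Hardware Through a Purified Variational Quantum Eigensolver: Sharp Limits of Noise Resilience}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parameters found by a noisy variational quantum eigensolver (VQE) are often much better than the energies it measures, as Belaloui \emph{et al.} observed for BeH$_2$ on IBM hardware. We determine how much of this resilience can be guaranteed. Let $W$ be the spectral width of the Hamiltonian, let the ansatz contain a ground state, and let each prepared state lie within trace distance $\eps$ of the intended one. Parameters that minimize the two-copy purified energy then have a noiseless energy within $4\eps^2W/(1-\eps)^2$ of the ground state energy. No gap, noise model or regularity of the ansatz is needed. No procedure that uses the ansatz only as a source of states can improve on $4\eps^2W$. If it measures one copy at a time, its worst-case error is first order in $\eps$ unless it takes exponentially many shots, whatever its cost function and optimizer. We also give a circuit on $2n+7$ qubits, for an $n$-qubit problem, that keeps both the parameter error and the measured energy error second order when every gate and measurement is noisy. The ansatz runs unencoded, and no calibration or noise amplification is used. All results are analytical.
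\end{abstract}

\maketitle

\section{Introduction}

Molecular ground state energies determine equilibrium geometries and reaction energies, and computing them exactly on a classical machine has a cost that grows combinatorially with the size of the active space. The Variational Quantum Eigensolver (VQE) \cite{peruzzo} stores a trial state on a quantum processor and leaves the choice of its parameters to a classical optimizer. On present devices, noise affects this procedure twice. It biases each measured energy, and it moves the parameters at which the measured energy is lowest.

Belaloui \emph{et al.} \cite{belaloui} separated the two effects for a four-qubit model of BeH$_2$. Their lowest energy measured on IBM Fez was $102$ mHa above the exact value, and zero-noise extrapolation left an error of $27$ mHa. Yet their best parameters, evaluated on a noiseless simulator, were only $1.88$ mHa above it. They concluded that error mitigation can be postponed until after the optimization, suggested that the effect does not depend on the optimizer, and described the noise resilience of the VQE as an open question. A later experiment examined how readout mitigation improves the parameters themselves \cite{belaloui2}.

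Theoretical work covers part of this question. Sharma \emph{et al.} \cite{sharma} identified noise channels that leave the optimum of variational compiling unchanged. The most general result for the VQE that we know of is due to Legnini and Berberich \cite{legnini}. For a compact parameter set and sufficiently weak, smooth noise, they bound the shift of the optimal parameters by a power of the noise level, with an exponent and a constant that depend on the landscape. The shift is linear, and the energy error therefore quadratic, under either of two conditions: a locally surjective ansatz, which needs at least $4^n-1$ parameters, or a nondegenerate Hamiltonian with a quantum geometric tensor of full rank. Gan \emph{et al.} \cite{gan} show that encoding a VQE makes Clifford errors second order under ideal recovery, while noise in the injected rotations remains first order.

Another line of work replaces the noisy state $\rho$ by $\rho^2/\Tr\rho^2$. This is virtual distillation \cite{huggins,koczor}, which has been applied to chemistry on hardware \cite{obrien}. Koczor \cite{koczor2} showed that, when the intended state is an exact eigenstate, the remaining coherent mismatch enters the energy quadratically. That statement concerns one fixed state and a perfect measurement. Noise in the distillation circuit can remove the benefit \cite{vikstal}, and calibration on easily prepared states has been proposed to counter it \cite{xu}.

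In this work we use the purified energy as the cost function and prove three results.
\begin{enumerate}
\item Its minimizer obeys an explicit error bound, second order for every ansatz that contains a ground state and for every kind of preparation noise (Theorem~\ref{thm:upper}). The regularity conditions of Ref.~\cite{legnini} are not needed.
\item The bound remains second order, for the parameters and for the measured energy, when the whole measurement circuit suffers arbitrary local noise (Theorem~\ref{thm:noisy}). In contrast with Ref.~\cite{gan}, neither the unprotected rotations nor the faulty checks leave a first-order term.
\item The leading constant of the first result is optimal, and no procedure that measures one copy at a time is second order with a subexponential number of shots (Theorem~\ref{thm:lower}). The resilience seen in Ref.~\cite{belaloui} is therefore not a general property of the VQE, for any optimizer.
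\end{enumerate}

The paper proceeds as follows. Section~\ref{sec:model} fixes the Hamiltonian and the noise model. Section~\ref{sec:vqe} treats the cost function and its optimization, and Section~\ref{sec:hardware} its measurement on noisy hardware, including the BeH$_2$ case. Section~\ref{sec:limits} states the lower bounds, and Sections~\ref{sec:discussion} and \ref{sec:conclusion} discuss and summarize the results. The longer derivations are in Appendices~\ref{app:angle}, \ref{app:readout} and \ref{app:lower}. A reader interested only in implementation can go from Section~\ref{sec:model} to Section~\ref{sec:hardware}, consulting Theorem~\ref{thm:upper} on the way.

\section{The Molecular Hamiltonian and the Noise Model}
\label{sec:model}

After a fermion-to-qubit mapping, and with the classical constant set aside, the electronic Hamiltonian is a sum of Pauli strings on $n$ qubits,
\begin{equation}
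H=\sum_{j\ge1}h_jP_j,\qquad \lambda=\sum_{j\ge1}|h_j|.
\end{equation}
Let $E_0$ be its lowest eigenvalue, $\ket{\psi_0}$ a ground state, and $W>0$ the difference between its highest and lowest eigenvalues. Then $K=H-E_0$ satisfies $0\le K\le W\le2\lambda$. The ground state may be degenerate.

An ansatz is any family of states $\ket{\psi(\vt)}$ indexed by a set $\Theta$. We write $\psi=\ket\psi\bra\psi$ for a projector. The \emph{parameter error} is
\begin{equation}
e(\vt)=\bra{\psi(\vt)}H\ket{\psi(\vt)}-E_0,\qquad e_{\min}=\inf_{\vt\in\Theta}e(\vt).
\end{equation}
This is the quantity that Ref.~\cite{belaloui} obtains from a state-vector simulator. We call the ansatz \emph{exact} if $e$ vanishes somewhere on $\Theta$.

The device prepares a state $\rho(\vt)$ in place of $\psi(\vt)$. It has \emph{noise level} $\eps<1$ if
\begin{equation}
\tfrac12\|\rho(\vt)-\psi(\vt)\|_1\le\eps\quad\text{for all }\vt\in\Theta .
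\label{eq:noise}
\end{equation}
The noise may be coherent, non-unital or correlated within the circuit, and it may depend arbitrarily on $\vt$. For gate noise, the sum of the diamond distances between the actual and ideal operations is a valid $\eps$. We abbreviate $\eps'=\eps/(1-\eps)$.

\section{The Variational Quantum Eigensolver}
\label{sec:vqe}

\subsection{The Standard Cost Function}

The standard VQE minimizes $\Tr[H\rho(\vt)]$. A one-qubit example shows that its parameter error need not be second order. Take $H=W\ket1\bra1$ and the circuit
\begin{equation}
\ket0\ \longrightarrow\ R_Y(a)\ \longrightarrow\ \text{phase flip with probability }\eps\ \longrightarrow\ R_Y(b-a).
\label{eq:circuit}
\end{equation}
Its noiseless energy is $W\sin^2(b/2)$ and its noisy energy is $W[(1-\eps)\sin^2(b/2)+\eps\sin^2(a-b/2)]$.

Fix an integer $k\ge2$ and set $a=\pi/4+x$ and $b=x^k$, with $|x|\le1/2$. This ansatz is analytic and exact. As $\eps\to0$ the noisy minimizer tends to $x=0$, and stationarity gives $x^{2k-1}\sim-2\eps/k$. Hence
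\begin{equation}
e\sim\frac W4\Big(\frac{2\eps}{k}\Big)^{2k/(2k-1)} .
\end{equation}
The exponent comes arbitrarily close to $1$, although the gap is as large as it can be.

\subsection{The Purified Cost Function}

For a nonzero Hermitian operator $R$, define
\begin{equation}
C[R]=\frac{\Tr(HR^2)}{\Tr R^2},\qquad C(\vt)=C[\rho(\vt)].
\label{eq:cost}
\end{equation}
This is the virtually distilled energy of Refs.~\cite{huggins,koczor}. It is variational, since $C[R]\ge E_0$ even when $R$ is not positive. To control its minimizer we need to compare it with the noiseless energy at every point of the landscape, and from both sides. The comparison is simplest for the square roots.

\begin{lemma}
\label{lem:angle}
Let $R$ be Hermitian, let $\ket\psi$ be a unit vector with $R\ket\psi\ne0$, and let $e=\bra\psi K\ket\psi$. Define $\beta\in[0,\pi/2)$ by $\cos\beta=\|R\ket\psi\|/\|R\|_F$, where $\|\cdot\|_F$ is the Frobenius norm. Then
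\begin{equation}
\Big|\sqrt{C[R]-E_0}-\sqrt e\,\Big|\le\sqrt W\tan\beta .
\label{eq:key}
\end{equation}
If $R$ is a state within trace distance $\eps$ of $\psi$, then $\tan\beta\le\eps'$. For any Hermitian $R$, $\sin\beta\le\|R-\psi\|_F$.
\end{lemma}

The proof is in Appendix~\ref{app:angle}. By Eq.~\eqref{eq:key}, the bias $|C-E_0-e|$ is at most $2\eps'\sqrt{We}+\eps'^2W$. It is first order far from the ground state and shrinks as the optimizer descends.

\subsection{Optimization}

The optimizer sees an estimate $\hat C$ of $C$, which includes statistical and readout errors.

\begin{theorem}
\label{thm:upper}
Assume Eq.~\eqref{eq:noise}, let $|\hat C-C|\le\xi$ on $\Theta$, and let $\vh$ minimize $\hat C$ over $\Theta$. Then
\begin{gather}
\sqrt{e(\vh)}\le\sqrt{e_{\min}}+2\eps'\sqrt W+\sqrt{2\xi},\label{eq:param}\\
-\xi\le\hat C(\vh)-E_0\le\big(\sqrt{e_{\min}}+\eps'\sqrt W\big)^2+\xi .\label{eq:energy}
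\end{gather}
For an exact ansatz and $\xi=0$, the parameter error is at most $4\eps'^2W$ and the energy error is at most $\eps'^2W$.
\end{theorem}

\begin{proof}
Write $c=C-E_0\ge0$. For any $\vt\in\Theta$, minimality gives $c(\vh)\le c(\vt)+2\xi$. Applying Lemma~\ref{lem:angle} at $\vh$ and then at $\vt$,
\[
\sqrt{e(\vh)}\le\sqrt{c(\vh)}+\eps'\sqrt W\le\sqrt{c(\vt)}+\sqrt{2\xi}+\eps'\sqrt W\le\sqrt{e(\vt)}+\sqrt{2\xi}+2\eps'\sqrt W .
\]
Similarly, $-\xi\le\hat C(\vh)-E_0\le c(\vt)+\xi\le(\sqrt{e(\vt)}+\eps'\sqrt W)^2+\xi$. Taking the infimum over $\vt$ proves both claims.
\end{proof}

The set $\Theta$ is arbitrary, so the theorem does not require a global search. It can be the list of points visited by any optimizer, in which case Eq.~\eqref{eq:param} compares the selected point with the best one visited.

\section{Quantum Hardware Implementation}
\label{sec:hardware}

\subsection{The Measurement Circuit}

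Theorem~\ref{thm:upper} is second order only if $\xi$ is. A direct measurement of Eq.~\eqref{eq:cost} does not achieve this: a fault that flips the outcome for $P_j$ acts as a first-order change of $h_j$. However, the measurement needs only Clifford gates, so it can be protected cheaply while the ansatz is left as it is.

We assemble the circuit from known parts: the $[[n+2,n,2]]$ Iceberg code \cite{self}, flag qubits \cite{chao}, and the Bell-basis swap test \cite{garcia}. Injecting noisy states into a code before a multi-copy measurement is also the strategy of Ref.~\cite{kannan}.

Take $n$ even, adding an idle qubit if necessary. The code has stabilizers $X^{\otimes(n+2)}$ and $Z^{\otimes(n+2)}$. To encode, append qubits in the states $\ket0$ and $\ket+$, apply a CNOT from each data qubit to the first, and apply a CNOT from the second to each of the other $n+1$ qubits. A bar denotes the image under this Clifford encoder. Each $\bar P_j$ is a Pauli string that commutes with the stabilizers, and we absorb its sign in $h_j$. One shot for the term $j$ runs as follows.

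\begin{enumerate}
\item \emph{Preparation.} Run the ansatz and then the encoder on each of two blocks, $A$ and $B$.
\item \emph{Pauli measurement.} Perform the following round twice, obtaining $a_1$ and $a_2$. Prepare three ancillas $u,g,f$ in $\ket+\ket0\ket0$. Apply $\mathrm{CNOT}_{u\to g}$ and then $\mathrm{CNOT}_{u\to f}$. Apply the single-qubit factors of $\bar P_j$ to block $A$ one at a time, each controlled on $u$. Apply $\mathrm{CNOT}_{u\to f}$ again. Measure $X_u$, $X_g$ and the flag $Z_f$. The result of the round is $X_uX_g$.
\item \emph{Swap test.} For each position $i$, apply $\mathrm{CNOT}_{A_i\to B_i}$ and measure $X$ on $A_i$ and $Z$ on $B_i$, obtaining bits $x_i$ and $z_i$.
\item \emph{Acceptance.} Keep the shot if both flags equal $+1$, $a_1=a_2$, and $\sum_ix_i$ and $\sum_iz_i$ are both even. Its value is $y=a_1(-1)^{\sum_ix_iz_i}$.
\end{enumerate}

For $j=0$ we set $P_0=I$, omit step 2 and put $a_1=a_2=1$. With $\mu_j$ the mean of $y$ over accepted shots, the measured cost is
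\begin{equation}
C_{\rm QPU}(\vt)=\frac{1}{\mu_0}\sum_{j\ge1}h_j\mu_j .
\end{equation}
With the ancillas reused, the circuit has $2n+7$ qubits. Steps 2 and 3 contain at most $3n+12$ two-qubit gates.

The ancilla $g$ is needed even though it never touches the data. Without it, an asymmetric readout error on $u$ would reject the two values of $a_1$ at different rates, and the postselection would produce a first-order bias. With it, no single location carries information about $a_1$.

\subsection{Noisy Device}

We assume that step 1 produces a product state $\rho_A\otimes\rho_B$ that does not depend on $j$, and that shots are independent. Each block is within trace distance $\eps$ of the encoded ideal state $\bar\psi(\vt)$, so $\eps$ now includes the errors of the encoder. The blocks need not be identical. We let $\zeta\le2\eps$ bound the trace distance between them.

Every location $\ell$ of steps 2 and 3 is noisy, whether it is a preparation, a gate, an idle step or a measurement. The ideal operation is followed by an arbitrary channel $\mathcal N_\ell$ on its one or two qubits (preceded by it, for a measurement). These channels are unknown and may depend on $j$ and $\vt$. We require only
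\begin{equation}
\sum_\ell\tfrac12\|\mathcal N_\ell-\mathrm{id}\|_\diamond\le\eta .
\end{equation}

\begin{theorem}
\label{thm:noisy}
Let $\eps,\eta\le1/20$. Each shot is accepted with probability at least $0.85$, and
\begin{equation}
|C_{\rm QPU}(\vt)-C(\vt)|\le\xi:=6\lambda\eta(\eta+6\eps)+0.6\,W\zeta^2 .
\label{eq:xi}
\end{equation}
Here $C(\vt)$ is the purified cost, for $\bar H$, of a state within trace distance $\eps$ of $\bar\psi(\vt)$. Consequently, the minimizer of $C_{\rm QPU}$ satisfies Eqs.~\eqref{eq:param} and \eqref{eq:energy} with this $\xi$.
\end{theorem}

The proof is in Appendix~\ref{app:readout}. If the ansatz is exact and $\eps,\eta\le p\le1/20$, then $\xi\le47\lambda p^2$, and therefore
\begin{equation}
|C_{\rm QPU}(\vh)-E_0|\le50\,\lambda p^2,\qquad e(\vh)\le161\,\lambda p^2 .
\end{equation}
No operation in the experiment is assumed perfect, and neither error has a first-order term. When the blocks are identical and $\eta\ll\eps W/\lambda$, the leading constant of Theorem~\ref{thm:upper} is retained.

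The sampling cost has the same form as for the standard VQE. Use $\lceil N|h_j|/\lambda\rceil$ accepted shots for each $\mu_j$ and $N$ for $\mu_0$. Since $|y|=1$ and $\mu_0\ge0.85$, Hoeffding's inequality shows that $N=O(\lambda^2\delta^{-2}\log\gamma^{-1})$ gives a statistical error at most $\delta\le\lambda$ with probability $1-\gamma$. For finite $\Theta$, a union bound lets us add $\delta$ to $\xi$.

\subsection{Small Active Spaces: The Case of BeH$_2$}

The hardware-efficient circuit of Ref.~\cite{belaloui} has four qubits and three entangling gates, so the circuit above would be larger than the ansatz itself. At this size the purified cost can be computed classically from single-copy data, as in Refs.~\cite{mccaskey,seif}. Measure the unchanged circuit in all $3^n=81$ local Pauli bases. Let $m_P$ be the average of the string $P$ over the compatible bases, with $m_I=1$, and minimize $C[R]$ for
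\begin{equation}
R=2^{-n}\sum_Pm_PP,\qquad r^2:=\|R-\psi\|_F^2=2^{-n}\sum_P\big(m_P-\bra\psi P\ket\psi\big)^2 .
\end{equation}
All gate, readout and sampling errors are now part of $R$. Lemma~\ref{lem:angle} does not require $R\ge0$. Hence Theorem~\ref{thm:upper} holds with $\xi=0$ and with $\eps'$ replaced by the supremum over $\Theta$ of $r/\sqrt{1-r^2}$, provided $r<1$.

If every outcome distribution is within total variation distance $\eps$ of the ideal one, the systematic part of $r$ is at most $2^{n/2+1}\eps=8\eps$. If the noise is equivalent to a single state obeying Eq.~\eqref{eq:noise} in all bases, the original $\eps'$ applies. With $N$ shots per basis, sampling adds at most $2^{-n}\sum_P3^{|P|-n}/N=(5/3)^n/N$ to the mean of $r^2$, where $|P|$ is the weight of $P$.

The relevant target for this molecule is tighter than chemical accuracy. By the energies reported in Ref.~\cite{belaloui}, the Hartree--Fock state is only $0.56$ mHa above the exact active-space value, so an error of $1.88$ mHa recovers none of the correlation energy. Table~\ref{tab:tolerance} gives the noise levels at which each target is guaranteed. The best iterate of that experiment was also identified with a noiseless simulator. Theorem~\ref{thm:upper} gives a selection rule that uses only data from the device.

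\begin{table}[t]
\begin{tabular}{lcc}
\hline
Target for $e(\vh)$ & Standard cost & Purified cost\\
\hline
Chemical accuracy ($1.6$ mHa) & $1.4\times10^{-3}$ & $1.9\times10^{-2}$\\
Hartree--Fock error for BeH$_2$ ($0.56$ mHa) & $5.3\times10^{-4}$ & $1.1\times10^{-2}$\\
\hline
\end{tabular}
\caption{Noise levels $\eps$ that suffice for each target, by Theorems~\ref{thm:lower}(c) and \ref{thm:upper}, for an exact ansatz and $\xi=0$. The width $W=1$ Ha is an illustrative value and was not computed for BeH$_2$. The entries evaluate the bounds and are not simulation results.}
\label{tab:tolerance}
\end{table}

\section{Limits of Noise Resilience}
\label{sec:limits}

We now ask whether another cost function or optimizer could do better. A \emph{state-access procedure} knows $H$, $\Theta$ and $\eps$. It requests copies of $\rho(\vt)$ at parameters of its choice, measures them, and returns some $\vh$. It learns about the ansatz only through these copies. Some such restriction is necessary, since unlimited classical computation could otherwise simulate the ideal circuit.

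The procedure is \emph{single-copy} if it measures each copy before requesting the next. Its measurements may be perfect, global and adaptive. This class contains the standard VQE with stochastic-approximation or Bayesian optimizers, as well as methods based on classical shadows or on moments of $H$.

For $1\le d<2^n$, let $W_d$ be the $d$-th largest eigenvalue of $K$, counted with multiplicity.

\begin{theorem}
\label{thm:lower}
Fix any $H$, any $0<\eps\le1/2$ and any $J\ge2$.
\begin{enumerate}
\item[(a)] For every state-access procedure, there is an exact ansatz with $J$ parameter values and noise level $\eps$ on which $e(\vh)\ge4\eps^2W$ with probability at least $1-1/J$.
\item[(b)] For every single-copy procedure that uses at most $T$ copies, and every $d$, there is an exact ansatz with $J$ parameter values and noise level $\eps$ on which $e(\vh)\ge\eps W_d$ with probability at least
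\[
1-\frac1J-T\sqrt{\frac{2\eps}{d}} .
\]
\item[(c)] For every exact ansatz with noise level $\eps$, a minimizer of the standard cost satisfies $e(\vh)\le\eps W/(1-\sqrt\eps)^2$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Part (a) matches Theorem~\ref{thm:upper}, including the factor $4$. Using more than two copies therefore gains nothing at leading order in the worst case.

In part (b), take $d=2^{n-1}$. For any Hamiltonian, $\Omega(\sqrt{2^n/\eps})$ single-copy shots are then needed to do reliably better than $\eps$ times the median excitation energy. For $H=-(W/2)Z_1$ we have $W_d=W$, so by part (c) the standard VQE is already optimal among efficient single-copy procedures, up to a factor $1+O(\sqrt\eps)$. For the same Hamiltonian, the two-copy method reaches $O(\eps^2W)$ with $O(J\eps^{-4}\log J)$ shots, independently of $n$.

The noise in part (b) is the single phase flip of Eq.~\eqref{eq:circuit}. The obstacle is that one copy at a time cannot distinguish an incoherent admixture caused by noise from a coherent one caused by wrong parameters.

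Exponential single-copy lower bounds are known for purity testing \cite{chen}, for estimating principal-component and purified observables \cite{liu,ye}, and for related reasons one may also compare the problem of selecting the purest of several states \cite{yu}. Our proof uses the learning-tree viewpoint of Ref.~\cite{chen}. Part (b) differs in bounding the quality of the parameters that a VQE returns, for any prescribed Hamiltonian and with all states close to its known ground state.

\section{Discussion}
\label{sec:discussion}

The standard VQE can still be resilient on particular circuits. Suppose that the ansatz is exact, the ground state is unique with gap $\Delta$, and all the noise acts at the end of the circuit as one fixed channel $\mathcal N$ that moves every state by at most $\eps$. The standard cost is then the noiseless energy of $H+V$, where $V=\mathcal N^\dagger(H)-H$ and $\|V\|\le\eps W$. At its minimizer,
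\[
e\le2\|V\|\sqrt{1-|\ip{\psi}{\psi_0}|^2}\le2\eps W\sqrt{e/\Delta},
\]
so $e\le4\eps^2W^2/\Delta$. This routine perturbation argument may help to explain the good parameters that Ref.~\cite{belaloui} obtained from a very shallow circuit. Theorem~\ref{thm:lower}(b) shows that the conclusion can fail once a fault occurs between parameterized gates.

Our results have the following limits.
\begin{itemize}
\item We report no experiment or simulation. The improvement over Ref.~\cite{belaloui} is a proved guarantee, not a lower measured energy.
\item The quantities $\eps$ and $\eta$ are total errors of their circuits and must be small. The constants in Eq.~\eqref{eq:xi} make the protected measurement most useful when the ansatz is much deeper than the measurement circuit.
\item Theorem~\ref{thm:noisy} assumes that the listed two-qubit gates are directly available. It does not cover leakage or crosstalk beyond the qubits of a location.
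\item The theorems bound the error of a minimizer. They do not say how quickly it is found, and an inexact ansatz retains its own error $e_{\min}$.
\item The lower bounds are worst-case statements about state access. They do not apply to methods that modify the ansatz circuit, such as noise amplification, echo verification or probabilistic error cancellation.
\end{itemize}

\section{Conclusion}
\label{sec:conclusion}

We have determined the worst-case resilience of VQE parameters when the noisy ansatz is used as a source of states. With single-copy measurements and a subexponential number of shots, the parameter error is first order in the noise, whatever the optimizer. With two copies it is $4\eps^2W$ to leading order, and further copies do not lower it. Error detection in the measurement stage alone keeps both this error and the error of the reported energy second order on a device where every operation is faulty. For a four-qubit problem such as BeH$_2$, the purified cost needs only additional measurement bases, so it can be tested with the existing circuits.

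\begin{thebibliography}{99}
\bibitem{peruzzo} A. Peruzzo \emph{et al.}, Nat. Commun. \textbf{5}, 4213 (2014).
\bibitem{belaloui} N. E. Belaloui \emph{et al.}, \emph{Ground state energy estimation on current quantum hardware through the variational quantum eigensolver: A comprehensive study}, arXiv:2412.02606.
\bibitem{belaloui2} N. E. Belaloui \emph{et al.}, \emph{Improving VQE parameter quality on noisy quantum processors with cost-effective readout error mitigation}, arXiv:2508.15072.
\bibitem{sharma} K. Sharma, S. Khatri, M. Cerezo, and P. J. Coles, New J. Phys. \textbf{22}, 043006 (2020).
\bibitem{legnini} M. Legnini and J. Berberich, \emph{Noise resilience and robust convergence guarantees for the variational quantum eigensolver}, arXiv:2601.16758.
\bibitem{gan} Y. Gan \emph{et al.}, \emph{Logical encoding, error mitigation, and optimization in variational eigensolvers}, arXiv:2612.17841.
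\bibitem{huggins} W. J. Huggins \emph{et al.}, Phys. Rev. X \textbf{11}, 041036 (2021).
\bibitem{koczor} B. Koczor, Phys. Rev. X \textbf{11}, 031057 (2021).
\bibitem{obrien} T. E. O'Brien \emph{et al.}, \emph{Purification-based quantum error mitigation of pair-correlated electron simulations}, arXiv:2210.10799.
\bibitem{koczor2} B. Koczor, \emph{The dominant eigenvector of a noisy quantum state}, arXiv:2104.00608.
\bibitem{vikstal} P. Vikst{\aa}l, G. Ferrini, and S. Puri, \emph{Study of noise in virtual distillation circuits for quantum error mitigation}, arXiv:2210.15317.
\bibitem{xu} X.-Y. Xu \emph{et al.}, \emph{Circuit-noise-resilient virtual distillation}, arXiv:2311.08183.
\bibitem{self} C. N. Self, M. Benedetti, and D. Amaro, \emph{Protecting expressive circuits with a quantum error detection code}, arXiv:2211.06703.
\bibitem{chao} R. Chao and B. W. Reichardt, Phys. Rev. Lett. \textbf{121}, 050502 (2018).
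\bibitem{garcia} J. C. Garcia-Escartin and P. Chamorro-Posada, Phys. Rev. A \textbf{87}, 052330 (2013).
\bibitem{kannan} I. Kannan, H. Putterman, and J. Cotler, \emph{Fault-tolerant quantum processing of physical experiments}, arXiv:2605.02057.
\bibitem{mccaskey} A. J. McCaskey \emph{et al.}, npj Quantum Inf. \textbf{5}, 99 (2019).
\bibitem{seif} A. Seif, Z.-P. Cian, S. Zhou, S. Chen, and L. Jiang, PRX Quantum \textbf{4}, 010303 (2023).
\bibitem{chen} S. Chen, J. Cotler, H.-Y. Huang, and J. Li, \emph{Exponential separations between learning with and without quantum memory}, arXiv:2111.05881.
\bibitem{liu} Z. Liu, W. Gong, Z. Du, and Z. Cai, \emph{Exponential separations between quantum learning with and without purification}, arXiv:2410.17718.
\bibitem{ye} Q. Ye, Z. Liu, and D.-L. Deng, \emph{Exponential advantage from one more replica in estimating nonlinear properties of quantum states} (2025).
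\bibitem{yu} Y. Yu \emph{et al.}, \emph{Purest quantum state identification}, arXiv:2502.14334.
\end{thebibliography}

\appendix

\section{Bounding the purified cost}
\label{app:angle}

We prove Lemma~\ref{lem:angle}. Regard matrices as vectors with inner product $\ip{v}{w}=\Tr(v^\dagger w)$, and let $k=K/W$ act by left multiplication, so that $0\le k\le1$. For a unit vector $v$, define $\alpha_v\in[0,\pi/2]$ by $\sin^2\alpha_v=\bra vk\ket v$. The Cauchy--Schwarz inequality, applied to $k$ and to $1-k$, gives
\[
|\ip vw|\le|\bra vk\ket w|+|\bra v(1-k)\ket w|\le\sin\alpha_v\sin\alpha_w+\cos\alpha_v\cos\alpha_w=\cos(\alpha_v-\alpha_w).
\]
Choose $v=R/\|R\|_F$ and $w=\psi R/\|R\ket\psi\|$. Then $W\sin^2\alpha_v=C[R]-E_0$, $W\sin^2\alpha_w=e$ and $\ip vw=\cos\beta$. Thus
\[
|\sin\alpha_v-\sin\alpha_w|\le|\alpha_v-\alpha_w|\le\beta\le\tan\beta,
\]
which is Eq.~\eqref{eq:key}.

Put $Q=1-\psi$, so that $\sin\beta=\|QR\|_F/\|R\|_F$ and $\tan\beta=\|QR\|_F/\|R\ket\psi\|$. Suppose that $R=\rho$ is a state within trace distance $\eps$ of $\psi$, and let $t=\Tr(Q\rho)\le\eps$. Since $Q\rho Q\ge0$, we have $\|Q\rho Q\|_F\le t$. Hence
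\[
\|Q\rho\|_F^2=\|Q\rho\ket\psi\|^2+\|Q\rho Q\|_F^2\le\|Q\rho\ket\psi\|^2+t^2=\|(\rho-\psi)\ket\psi\|^2\le\eps^2 .
\]
The last step holds because a traceless Hermitian operator has operator norm at most half its trace norm. Also $\|\rho\ket\psi\|\ge1-t\ge1-\eps$, so $\tan\beta\le\eps'$.

For general $R$, we have $\|QR\|_F=\|Q(R-s\psi)\|_F\le\|R-s\psi\|_F$ for every real $s$. So $\sin\beta$ is at most the sine of the angle between the lines spanned by $R$ and $\psi$. That sine equals $\min_s\|sR-\psi\|_F$, which is at most $\|R-\psi\|_F$. \qed

\section{Analysis of the noisy measurement circuit}
\label{app:readout}

We prove Theorem~\ref{thm:noisy}. Fix $\vt$, and write $\omega=\rho_A\otimes\rho_B$ and $\omega_0=\bar\psi\otimes\bar\psi$, so that $\|\omega-\omega_0\|_1\le4\eps$. The operator $\bar H=\sum_jh_j\bar P_j$ is unitarily equivalent to $H\otimes I_4$. It therefore has the same $E_0$ and $W$ on the whole block, and Lemma~\ref{lem:angle} applies to it.

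\subsection{Perfect Measurement of Noisy Blocks}

Let $\Pi_0,\dots,\Pi_3$ project on the four syndrome spaces, with $\Pi_0$ the code space. Define $\rho'=\sum_k\Pi_k\rho\Pi_k$. This channel fixes $\bar\psi$, so $\rho_A'$ and $\rho_B'$ are within $\eps$ of $\bar\psi$ and within $\zeta$ of each other.

Without faults, step 2 measures $\bar P_j$ on $A$ projectively, the two rounds agree, and the flags equal $+1$. Step 3 measures every $X_{A_i}X_{B_i}$ and $Z_{A_i}Z_{B_i}$. The sign $(-1)^{\sum x_iz_i}$ is the eigenvalue of the swap $S$ of the two blocks, and the two parity checks project on $\sum_k\Pi_k\otimes\Pi_k$.

Since $\bar P_j$ commutes with each $\Pi_k$, the acceptance probability is
\[
q=\sum_k\Tr(\Pi_k\rho_A)\Tr(\Pi_k\rho_B)\ge1-2\eps\ge0.9
\]
for every $j$. With $M_\pm=(1\pm\bar P_j)/2$, we have $\sum_aaM_a\rho M_a=(\bar P_j\rho+\rho\bar P_j)/2$. The mean of $y$ over accepted shots is therefore
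\begin{equation}
\nu_j=q^{-1}\operatorname{Re}\Tr(\bar P_j\rho_A'\rho_B').
\end{equation}
Moreover $\nu_0\ge\Tr(\rho_A'\rho_B')\ge\Tr(\bar\psi\rho_B')-\eps\ge0.9$.

Put $\rho=(\rho_A'+\rho_B')/2$ and $D=(\rho_A'-\rho_B')/2$. The state $\rho$ is within $\eps$ of $\bar\psi$, and $C=\Tr(\bar H\rho^2)/\Tr\rho^2$ is the cost named in the theorem. The Hermitian part of $\rho_A'\rho_B'$ is $\rho^2-D^2$. Since $D$ is traceless with $\|D\|_1\le\zeta$, we have $\Tr D^2\le\zeta^2/2$. For $C_{AB}=\sum_{j\ge1}h_j\nu_j/\nu_0$ it follows that
\begin{equation}
|C_{AB}-C|=\frac{|\Tr[(C-\bar H)D^2]|}{\Tr(\rho_A'\rho_B')}\le\frac{W\zeta^2}{1.8}\le0.6\,W\zeta^2 .
\label{eq:AB}
\end{equation}
In particular $|C_{AB}|\le1.02\lambda$, because $|C|\le\lambda$, $W\le2\lambda$ and $\zeta\le0.1$.

\subsection{One Fault on Perfect Blocks}

Let $\mu^*=\bra\psi P_j\ket\psi$, and let $1_{\rm acc}$ be the indicator of acceptance.

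\begin{lemma}
\label{lem:fault}
Run the ideal steps 2 and 3 on $\omega_0$, with an arbitrary linear map inserted on the qubits of one location. The resulting linear functional on outcomes vanishes on $(y-\mu^*)1_{\rm acc}$.
\end{lemma}

\begin{proof}
Give each round fresh ancillas and defer all measurements. We refer states and observables to the moment between steps 2 and 3, pulling later operations back through the ideal gates. The ideal state at that moment is
\[
\ket\Phi=\sum_{a=\pm1}\ket{a}_{\rm anc}\otimes M_a\ket{\bar\psi}\otimes\ket{\bar\psi}.
\]
In $\ket a_{\rm anc}$, both flags are $\ket0$, and each pair $(u,g)$ is the Bell state with $X_uX_g=a$ and $Z_uZ_g=1$.

Acceptance is the projector $\Gamma$ on the $+1$ eigenspace of five checks: the two flags, $a_1a_2$, and $X$ and $Z$ on all qubits of both blocks. The observable $y=a_1S$ commutes with $\Gamma$. We have $\Gamma\ket\Phi=\ket\Phi$ and $\bra\Phi y\ket\Phi=\mu^*$.

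The inserted map is a linear combination of maps $\rho\mapsto F\rho F'$, where $F$ and $F'$ are Pauli operators on the location. Let $\ket{\Phi_F}$ be the state with $F$ inserted. It suffices to prove
\begin{equation}
\bra{\Phi_{F'}}\Gamma(y-\mu^*)\ket{\Phi_F}=0 .
\label{eq:cross}
\end{equation}
We first show that $\Gamma\ket{\Phi_F}$ is either zero or a phase times $L\ket\Phi$, and we list the possible $L$ for each location. Phases are ignored throughout.

\begin{enumerate}
\item[(i)] \emph{An idle data qubit.} A nontrivial Pauli stays on that qubit, and at most adds $Z$ errors to the ancillas $u$. It violates a parity check. Only $L=I$ remains.

\item[(ii)] \emph{The ancilla $g$ alone, after $\mathrm{CNOT}_{u\to g}$.} No further gate acts on $g$. The errors $Y_g$ and $Z_g$ flip the result of one round and are rejected. Thus $L\in\{I,X_g\}$.

\item[(iii)] \emph{Ancilla locations before the first $\mathrm{CNOT}_{u\to f}$.} On $f$, the error $Z$ is trivial, while $X$ and $Y$ raise the flag. Any Pauli on $u$ and $g$ propagates to a Pauli on the Bell pair prepared by $\mathrm{CNOT}_{u\to g}$. On that state it acts as a Pauli on $g$ alone, and (ii) applies.

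\item[(iv)] \emph{The first $\mathrm{CNOT}_{u\to f}$.} The flag is raised unless $F$ commutes with $Z_uZ_f$, that is, unless $F$ is generated by $X_uX_f$, $Z_u$ and $Z_f$. The ancillas are then in a GHZ state, on which these generators act as $X_g$, $Z_g$ and $Z_g$. Again (ii) applies.

\item[(v)] \emph{A controlled gate on $(u,A_i)$, or an idle $u$ or $f$, between the two flag gates.} An $X$ or $Y$ on $u$ or $f$ raises the flag. Otherwise, a nontrivial factor on $A_i$ is rejected as in (i). The remaining errors $Z_u$ and $Z_f$ flip the result of one round. Only $L=I$ remains.

\item[(vi)] \emph{The second $\mathrm{CNOT}_{u\to f}$, or a later location on $u$ or $f$.} An $X$ or $Y$ on $f$ raises the flag, and $Z_f$ is trivial. A $Y$ or $Z$ on $u$ flips the result of one round. Thus $L\in\{I,X_u\}$.

\item[(vii)] \emph{Step 3, at position $i$.} The fault pulls back to a Pauli on $(A_i,B_i)$. It passes both parity checks only if it is $L=\sigma_{A_i}\sigma_{B_i}$ with $\sigma\in\{I,X,Y,Z\}$.
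\end{enumerate}

At each location the listed operators form a group up to phases, and they commute with $y$. So Eq.~\eqref{eq:cross} reduces to $\bra\Phi L(y-\mu^*)\ket\Phi=0$ for each listed $L$.

For $L=I$ this is the identity $\bra\Phi y\ket\Phi=\mu^*$. For $L=X_u$ or $X_g$, the operator $Z_uZ_g$ of the same round fixes $\ket\Phi$, commutes with $y$ and anticommutes with $L$, so the expression vanishes. For $L=\sigma_{A_i}\sigma_{B_i}$ with $\sigma\ne I$,
\[
\bra\Phi L\ket\Phi=\sum_a\bra{\bar\psi}M_a\sigma_iM_a\ket{\bar\psi}\bra{\bar\psi}\sigma_i\ket{\bar\psi},\qquad
\bra\Phi Ly\ket\Phi=\sum_aa\,\big|\bra{\bar\psi}M_a\sigma_i\ket{\bar\psi}\big|^2 .
\]
Both vanish, because $M_a\ket{\bar\psi}$ lies in the code space and $\Pi_0\sigma_i\Pi_0=0$. For $j=0$ there are no ancillas, and only (i) and (vii) occur.
\end{proof}

\subsection{All Faults Together}

Write $\mathcal N_\ell=\mathrm{id}+\mathcal L_\ell$, so that $\sum_\ell\|\mathcal L_\ell\|_\diamond\le2\eta$. Order the locations in time and expand in the first two occurrences of an $\mathcal L_\ell$. The outcome distribution on input $\omega$ becomes
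\[
\mathsf p_\omega=\mathsf p^{(0)}_\omega+\mathsf p^{(1)}_\omega+\mathsf p^{(2)}_\omega .
\]
Here $\mathsf p^{(0)}$ comes from the ideal circuit. The terms of $\mathsf p^{(1)}$ contain one $\mathcal L_\ell$ in an otherwise ideal circuit. The terms of $\mathsf p^{(2)}$ contain two, with ideal operations up to the second and noisy ones after it. The signed measures $\mathsf p^{(1)}$ and $\mathsf p^{(2)}$ have total mass zero, and
\[
\|\mathsf p^{(1)}_{\omega_0}\|_1\le2\eta,\qquad
\|\mathsf p^{(1)}_\omega-\mathsf p^{(1)}_{\omega_0}\|_1\le8\eta\eps,\qquad
\|\mathsf p^{(2)}_\omega\|_1\le2\eta^2 .
\]
Also $\|\mathsf p_\omega-\mathsf p_\omega^{(0)}\|_1\le2\eta$, so the noisy acceptance probability is at least $q-\eta\ge0.85$.

We use one elementary fact: if a function takes values in an interval of length $2$, its integral against a measure of total mass zero is at most the $\ell_1$ norm of that measure in absolute value. This applies to $(y-s)1_{\rm acc}$ whenever $|s|\le1$.

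Taking $s=\mu^*$ and the measure $\mathsf p^{(0)}_\omega-\mathsf p^{(0)}_{\omega_0}$ gives $|\nu_j-\mu^*|\le4\eps/0.9$. Now let $G=(y-\nu_j)1_{\rm acc}$, for which $\mathsf p_\omega^{(0)}[G]=0$. By Lemma~\ref{lem:fault},
\[
\big|\mathsf p^{(1)}_{\omega_0}[G]\big|=|\mu^*-\nu_j|\,\big|\mathsf p^{(1)}_{\omega_0}[1_{\rm acc}]\big|\le4.5\,\eps\eta .
\]
Adding the other two contributions gives $|\mathsf p_\omega[G]|\le2\eta^2+12.5\,\eta\eps$. For every $j\ge0$ we conclude that
\[
|\mu_j-\nu_j|\le\kappa:=\frac{2\eta^2+12.5\,\eta\eps}{0.85}<0.043 .
\]
In particular $\mu_0\ge0.85$. Finally,
\[
|C_{\rm QPU}-C_{AB}|=\frac{\big|\sum_{j\ge1}h_j(\mu_j-\nu_j)-C_{AB}(\mu_0-\nu_0)\big|}{\mu_0}\le\frac{2.02\,\lambda\kappa}{0.85}\le6\lambda\eta(\eta+6\eps).
\]
Together with Eq.~\eqref{eq:AB}, this proves Eq.~\eqref{eq:xi}. \qed

\section{Proof of the limits of noise resilience}
\label{app:lower}

We prove Theorem~\ref{thm:lower}. In parts (a) and (b), $\Theta=\{1,\dots,J\}$, and a uniformly random value $\theta^*$ has ideal state $\psi_0$. A bound on the average success probability then holds for at least one fixed instance.

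\subsection{Any Number of Copies}

Let $\ket{\psi_{\max}}$ be a highest eigenvector of $H$. Give every $\theta\ne\theta^*$ the ideal state
\[
\ket{\psi_1}=\sqrt{1-4\eps^2}\,\ket{\psi_0}+2\eps\ket{\psi_{\max}},
\]
which has $e=4\eps^2W$ and trace distance $2\eps$ from $\psi_0$. Let the device output $(\psi_0+\psi_1)/2$ for every $\theta$. Its noise level is $\eps$ and its output is independent of $\theta^*$. The procedure thus finds $\theta^*$ with probability $1/J$. This proves (a).

\subsection{One Copy at a Time}

\emph{The instance.} Let $\mathcal S$ be spanned by $d$ highest eigenvectors of $H$, chosen orthogonal to $\ket{\psi_0}$, and let $\Pi_{\mathcal S}$ be its projector. Draw a Haar-random unit vector $\ket\phi\in\mathcal S$ and put
\[
\ket{\psi_\pm}=\sqrt{1-\eps}\,\ket{\psi_0}\pm\sqrt\eps\,\ket\phi .
\]
For $\theta\ne\theta^*$, the ideal and actual states are both $\psi_+$, and $e\ge\eps W_d$. At $\theta^*$, the actual state is $(1-\eps)\psi_0+\eps\phi=(\psi_++\psi_-)/2$. The noise level is $\eps$.

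These states are produced by the circuit \eqref{eq:circuit} on the first qubit, followed by a fixed unitary that maps $\ket{00\cdots0}$ to $\ket{\psi_0}$ and $\ket{10\cdots0}$ to $\ket\phi$. The angles $(a,b)$ are $(\pi/2,0)$ at $\theta^*$ and $(0,2\arcsin\sqrt\eps)$ elsewhere.

We compare with a reference experiment in which every request returns $\tau=(1-\eps)\psi_0+\eps\Pi_{\mathcal S}/d$. There the procedure finds $\theta^*$ with probability $1/J$. It remains to show that, for fixed $\theta^*$, the measurement records of the two experiments are close. We may fix the random seed of the procedure, assume that it uses exactly $T\ge1$ copies, and refine its measurements to rank-one elements $\ket v\bra v$. For continuous outcomes, the sums below become integrals.

\emph{The posterior stays spread out.} Consider a record of $t$ outcomes. Its likelihood is a nonnegative combination of terms $|F(\phi)|^2$, where $F$ is a product of $t$ factors $\ip v{\psi_\pm}$. Each $F$ is a polynomial of degree at most $t$ in the coordinates of $\phi$, without their conjugates.

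Under the Haar measure, the monomials $\phi^\alpha=\phi_1^{\alpha_1}\cdots\phi_d^{\alpha_d}$ are orthogonal, with
\[
\Ex|\phi^\alpha|^2=\frac{(d-1)!\,\alpha_1!\cdots\alpha_d!}{(d-1+|\alpha|)!}.
\]
Multiplication by $\phi_1$ sends distinct monomials to distinct monomials. It multiplies each squared norm by $(\alpha_1+1)/(d+|\alpha|)\ge1/(d+t)$. Hence $\Ex|\phi_1F|^2\ge\Ex|F|^2/(d+t)$. The first coordinate axis is arbitrary, so the posterior expectation $\Ex_t$ satisfies
\begin{equation}
\Ex_t\ket\phi\bra\phi\ge\frac{\Pi_{\mathcal S}}{d+t}.
\label{eq:posterior}
\end{equation}

\emph{The next copy is close to $\tau$.} Given the record, the next copy has state $\varrho=\Ex_t\ket\chi\bra\chi$, where $\ket\chi=\sqrt{1-\eps}\ket{\psi_0}+\sqrt\eps\ket{\phi'}$. Here $\phi'=\phi$ if the request is not $\theta^*$, and $\phi'=\pm\phi$ with an independent uniform sign if it is.

Let $\ket m=\Ex_t\ket{\phi'}$, and let $\Sigma=\Ex_t\ket\phi\bra\phi-\ket m\bra m$ be the covariance of $\phi'$. It is invertible on $\mathcal S$, because the posterior has a density with respect to the Haar measure. By Eq.~\eqref{eq:posterior}, applied to vectors orthogonal to $m$, at least $d-1$ of its eigenvalues are at least $1/(d+t)$. Define
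\[
\ket{\chi'}=\sqrt{1-\eps}\,\ket{\psi_0}+\sqrt{\eps/d}\;\Sigma^{-1/2}\big(\ket{\phi'}-\ket m\big).
\]
Then $\Ex_t\ket{\chi'}\bra{\chi'}=\tau$, and
\[
\Ex_t\ip{\chi'}{\chi}=1-\eps+\frac{\eps\Tr\Sigma^{1/2}}{\sqrt d}\ge1-\eps+\frac{\eps(d-1)}{d+t/2}\ge1-\frac{\eps(t+2)}{2d},
\]
where we used $\sqrt{d(d+t)}\le d+t/2$. For any measurement, the Cauchy--Schwarz and triangle inequalities now give
\begin{equation}
\sum_v\sqrt{\bra v\varrho\ket v\bra v\tau\ket v}\ \ge\ \sum_v\big|\Ex_t\ip{\chi'}v\ip v\chi\big|\ \ge\ \big|\Ex_t\ip{\chi'}\chi\big|\ \ge\ 1-\frac{\eps(t+2)}{2d}.
\label{eq:step}
\end{equation}

\emph{Accumulating the steps.} Let $\mathsf p$ and $\mathsf q$ be the distributions of the full record in the two experiments, and let $\mathcal B=\sum\sqrt{\mathsf p\mathsf q}$. Equation~\eqref{eq:step} holds after every record. By induction on the length of the record,
\[
\mathcal B\ge1-\sum_{t=0}^{T-1}\frac{\eps(t+2)}{2d}=1-\frac{\eps T(T+3)}{4d}\ge1-\frac{\eps T^2}{d}.
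\]
The total variation distance between $\mathsf p$ and $\mathsf q$ is at most $\sqrt{1-\mathcal B^2}\le T\sqrt{2\eps/d}$. The procedure therefore finds $\theta^*$ with probability at most $1/J+T\sqrt{2\eps/d}$. This proves (b).

\subsection{The Standard Cost Function}

At a point where $e=0$, Eq.~\eqref{eq:noise} gives $\Tr(K\rho)\le\eps W$. The same bound then holds for $\rho=\rho(\vh)$ at the minimizer. Since $\rho^2\le\|\rho\|\rho$, $\Tr\rho^2\ge\|\rho\|^2$ and $\|\rho\|\ge1-\eps$, we obtain $C(\vh)-E_0\le\eps W/(1-\eps)$. By Lemma~\ref{lem:angle},
\[
\sqrt{e(\vh)}\le\sqrt{\frac{\eps W}{1-\eps}}+\frac{\eps\sqrt W}{1-\eps}\le\frac{\sqrt{\eps W}\,(1+\sqrt\eps)}{1-\eps}=\frac{\sqrt{\eps W}}{1-\sqrt\eps}.
\]
This proves (c). \qed

\end{document}
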